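\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\bN}{\mathbf N}
\newcommand{\bU}{\mathbf U}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\cind}{\textup{c-ind}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title[Bounds for supercuspidal characters]{A short proof of the power-saving bound for supercuspidal characters of $p$-adic groups}
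\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim, Shin and Templier bounded the character of a tame supercuspidal representation $\pi$ of a reductive $p$-adic group by $C\,D(\gamma)^{-A}\deg(\pi)^{1-\kappa}$. We give a short, self-contained proof with $\kappa=\frac12$. It applies to every compactly induced unitary supercuspidal representation, at every regular semisimple element and in every residue characteristic. The main tools are the Killing form and the Cauchy--Schwarz inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\pi$ be an irreducible smooth representation of a reductive $p$-adic group $G$. By a theorem of Harish-Chandra \cite{HC99}, there is a locally constant function $\Theta_\pi$ on the regular semisimple set $G_\reg$ such that
\[
\tr\pi(f)=\int_G\Theta_\pi(g)f(g)\,dg,\qquad f\in C_c^\infty(G_\reg).
\]
Kim, Shin and Templier conjectured that, for fixed $\gamma\in G_\reg$, the ratio of $\Theta_\pi(\gamma)$ to the formal degree $\deg(\pi)$ tends to zero along unitary supercuspidal representations with $\deg(\pi)\to\infty$. Their main theorem \cite[Theorems 4.2 and 4.18, and \S4.6]{KST} provides constants $A,\kappa,C>0$ such that
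\begin{equation}\label{e:KST}
D(\gamma)^A\,|\Theta_\pi(\gamma)|\le C\deg(\pi)^{1-\kappa}.
\end{equation}
Here $D$ is the Weyl discriminant, $\pi$ comes from Yu's construction, $\gamma\in G_\reg$ lies in a parahoric subgroup, and certain hypotheses valid in large residue characteristic are assumed.

The purpose of this paper is to prove \eqref{e:KST} directly (Theorem \ref{t:main}). The only property of Yu's representations that we use is that they are compactly induced. We need no hypothesis on the residue characteristic, and we use neither the depth of $\pi$ nor the size of the sets on which $\Theta_\pi$ is constant. The proof gives $\kappa=\frac12$. A supplement (Theorem \ref{t:sharp}), which uses two ideas from the literature, shows that any $0<\kappa\le1$ and $A>\frac12+\kappa$ are allowed.

The argument runs as follows. If $\pi=\cind_J^G\rho$, then $\Theta_\pi(\gamma)$ is formally the sum of $\tr\rho(x\gamma x^{-1})$ over the fixed points $x$ of $\gamma$ in $J\backslash G$. On a torus, $\tr\rho$ has at most $\dim\rho$ nonzero Fourier coefficients. Cauchy--Schwarz therefore bounds each term by $(\dim\rho)^{1/2}$, up to a power of $D(\gamma)$. It remains to see that the terms cancel outside a ball whose radius is polynomial in $D(\gamma)^{-1}$ and independent of $\rho$. We derive this from one inequality: if $H$ is a given element of the Cartan subalgebra centralizing $\gamma$, then $\|\Ad(x)H\|\ll D(\gamma)^{-1}$ at every fixed point $x$.

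The closest earlier work is that of Szumowicz \cite{Szu}. For semisimple $G$ and fixed $\gamma$, she proves that $\Theta_\pi(\gamma)$ is bounded as $\pi$ varies over the compactly induced supercuspidals. The plan of enlarging $J$ to one of finitely many subgroups and estimating the fixed points one at a time is hers. Her proof rests on Arthur's expression of $\Theta_\pi$ as a weighted orbital integral \cite{Art}, a compactification of the building, and Fr\k{a}czyk's bound for characters of compact groups \cite{Fra}. We use none of these for the main theorem, although the mean square estimate \eqref{e:L2} is also the starting point of Fr\k{a}czyk's method. For non-elliptic $\gamma$ the constant in \cite{Szu} comes from compactness, so the uniformity in $\gamma$ required by \eqref{e:KST} is not obtained there.

The cancellation outside a ball is in substance due to Harish-Chandra, who used it for a fixed $\pi$ to prove local integrability \cite[Theorem 20 and pp.~101--102]{HC70}. See \cite{AGKS} for a recent account and a version for $\mathrm{GL}_n$ in any characteristic. Its source, Lemma \ref{l:cusp} below, is also his. What we add is the short derivation through the Killing form, and the observation that this cancellation and Cauchy--Schwarz already give \eqref{e:KST}.

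\subsection*{Notation and Conventions}
Throughout, $\bG$ is a connected reductive group over a finite extension $k$ of $\mathbb Q_p$, and $Z$ is the center of $G=\bG(k)$. We fix a Haar measure on $G/Z$ and extend the normalized absolute value of $k$ to its algebraic extensions. Our results are trivial for tori, so we assume that $\bG$ is not a torus.

We write $\fg$ for the Lie algebra over $k$ of the \emph{derived} group, $d$ for its dimension, and $B$ for its Killing form, which is nondegenerate and invariant. We abbreviate $\Ad(g)Y$ to $gY$. The map $\Ad$ identifies $G/Z$ with a closed subgroup of $\mathrm{SL}(\fg)$. The absolute Weyl group is denoted by $W$. If $\gamma$ lies in a maximal torus with absolute root system $\Phi$, then
\[
D(\gamma):=\prod_{\alpha\in\Phi}|1-\alpha(\gamma)|.
\]
The symbol $\avg$ denotes integration over a compact group for the Haar probability measure.

\section{Compactly induced supercuspidal representations}\label{s:cind}

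\subsection{The inducing subgroup}\label{sub:J}
Let $\Irr^{\cind}(G)$ be the set of irreducible supercuspidal representations of the form $\pi=\cind_J^G\rho$, where $J\supset Z$ is an open subgroup with $J/Z$ compact. Here $\rho$ is necessarily irreducible, hence finite dimensional. This set contains Yu's representations by construction \cite{Yu,Fin1}.

By the Bruhat--Tits fixed point theorem, $J$ fixes a point of the reduced building, so it lies in the stabilizer of a facet. These stabilizers are open, are compact modulo $Z$, and form finitely many conjugacy classes \cite{Tit}. By induction in stages, we may therefore take $J$ from a finite list that depends only on $G$.

\subsection{Matrix coefficients and formal degree}
Let $\pi=\cind_J^G\rho$ be as above, with unitary central character. Then $\rho$ is unitary. Put $X:=J\backslash G$; we use the same letter for a coset and a representative. The space of $\pi$ is the direct sum of the spaces $V_x:=\pi(x^{-1})V_\rho$ for $x\in X$. The diagonal block of $\pi(g)$ on $V_x$ has trace
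\[
\chi_x(g):=\begin{cases}\tr\rho(xgx^{-1})&\text{if }xgx^{-1}\in J,\\ 0&\text{otherwise.}\end{cases}
\]
Thus $\chi_x$ is a finite sum of matrix coefficients of $\pi$, and $\chi_x(hgh^{-1})=\chi_{xh}(g)$ for $h\in G$. For $f\in C_c^\infty(G)$ the operator $\pi(f)$ has finite rank, so its image lies in a finite sum of the $V_x$. Hence
\begin{equation}\label{e:trace}
\tr\pi(f)=\sum_{x\in X}\int_Gf(g)\chi_x(g)\,dg,
\end{equation}
with finitely many nonzero terms. A matrix coefficient of $\rho$, extended by zero, is one of $\pi$. Comparing the Schur orthogonality relations for $J$ and $G$ gives
\begin{equation}\label{e:deg}
\dim\rho=\vol(J/Z)\deg(\pi).
\end{equation}

\section{Preliminary lemmas on fixed points}\label{s:prelim}

Let $\pi=\cind_J^G\rho$ be as above. Fix a maximal $k$-torus $\bT$ of $\bG$ with absolute root system $\Phi$, and a finite Galois extension $E/k$ that splits it. Put $T:=\bT(k)$ and $\ft:=\fg\cap\Lie T$, and fix $H\in\ft$ with $d\alpha(H)\ne0$ for all $\alpha\in\Phi$. In this section $\gamma\in T\cap G_\reg$, and
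\[
X^\gamma:=\{x\in X\mid x\gamma x^{-1}\in J\}
\]
is its set of fixed points.

\subsection{Norms}
Choose a basis of a $J$-stable lattice in $\fg$, and let $\|\cdot\|$ be the corresponding maximum norm on $\fg_E:=\fg\otimes_kE$. It is invariant under $J$ and under $\Gal(E/k)$. For $g\in\bG(E)$, let $\|g\|$ be the operator norm of $\Ad(g)$. Both $\|x\|$ and $\|xY\|$ make sense for $x\in X$. Fix root vectors $Y_\alpha\in\fg_E$ of norm $1$. The Galois group permutes them up to units, so
\begin{equation}\label{e:galois}
\|xY_{\sigma\alpha}\|=\|xY_\alpha\|,\qquad x\in G,\quad\sigma\in\Gal(E/k).
\end{equation}
If $X^\gamma\neq\emptyset$, then the $\alpha(\gamma)$ are eigenvalues of an isometry, whence
\begin{equation}\label{e:units}
|\alpha(\gamma)|=1\quad\text{and}\quad D(\gamma)\le|1-\alpha(\gamma)|\le1,\qquad\alpha\in\Phi.
\end{equation}

We write $a\ll b$ for $a\le Cb$. When $X^\gamma\ne\emptyset$, we write $a\lesssim b$ for $a\le CD(\gamma)^{-A}b$. The constants $C,A>0$ may depend on $G$, $J$, $T$ and the fixed auxiliary choices, but \emph{never on $\rho$, $\gamma$ or $x$}.

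\begin{lem}\label{l:count}
For $R\ge1$ we have $\#\{x\in X\mid\|x\|\le R\}\ll R^{d^3}$.
\end{lem}

\begin{proof}
Choose $0<\delta\le1$ such that $\|\Ad(g)-1\|\le\delta$ implies $g\in J$. If $\|x\|\le R$, then $\|x^{-1}\|\le R^{d-1}$ by Cramer's rule, so $\|\Ad(y)-\Ad(x)\|\le\delta R^{1-d}$ implies $Jy=Jx$. The ball of radius $R$ in $\mathrm{End}(\fg)$ is covered by $\ll(R^d)^{d^2}$ balls of radius $\delta R^{1-d}$.
\end{proof}

\subsection{Fixed points and the Killing form}

\begin{lem}\label{l:killing}
For $x\in X^\gamma$ we have $\|xH\|\ll D(\gamma)^{-1}$.
\end{lem}

\begin{proof}
The operator
\[
e:=\prod_{\alpha\in\Phi}\frac{\Ad(x\gamma x^{-1})-\alpha(\gamma)}{1-\alpha(\gamma)}
\]
fixes $x\ft$ pointwise and kills every $xY_\alpha$. It is therefore the $B$-orthogonal projection of $\fg_E$ onto $x\ft_E$. Each numerator has norm at most $1$, so $\|e\|\le D(\gamma)^{-1}$.

Given $Y\in\fg_E$, write $eY=xH'$ with $H'\in\ft_E$. The numbers $d\alpha(H')$ are eigenvalues of $\ad(eY)$, so $|d\alpha(H')|\ll\|eY\|\le D(\gamma)^{-1}\|Y\|$. Hence
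\[
|B(xH,Y)|=|B(xH,xH')|=\Bigl|\sum_{\alpha\in\Phi}d\alpha(H)\,d\alpha(H')\Bigr|\ll D(\gamma)^{-1}\|Y\|.
\]
The lemma follows because $B$ is nondegenerate.
\end{proof}

\subsection{Orbits of unipotent radicals}
Let $\bN$ be the unipotent radical of one of the finitely many parabolic subgroups of $\bG_E$ that contain $\bT_E$. We recall two standard changes of variable.

\begin{lem}\label{l:unip}\
\begin{enumerate}
\item[(i)] The map $n\mapsto nH-H$ is an isomorphism of varieties $\bN\to\Lie\bN$. In particular, for $n\in\bN(E)$, the norm $\|n\|$ is bounded by a fixed polynomial in $\|nH\|$, and $n\to1$ as $nH\to H$.
\item[(ii)] If $\bN$ is defined over $k$, then $n\mapsto\gamma^{-1}n\gamma n^{-1}$ is a homeomorphism of $\bN(k)$ that multiplies Haar measure by a constant.
\end{enumerate}
\end{lem}

\begin{proof}
Use the coordinates $n=\exp(\sum z_\alpha Y_\alpha)$, and choose a positive system containing the roots of $\bN$. The $\alpha$-coordinate of the image is $-d\alpha(H)z_\alpha$ in (i) and $(\alpha(\gamma)^{-1}-1)z_\alpha$ in (ii), plus a polynomial in the coordinates of smaller height. Such a triangular map has a polynomial inverse and a constant Jacobian. In (ii) the map is defined over $k$, and $\exp$ carries a Haar measure on the Lie algebra to one on $\bN(k)$.
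\end{proof}

\begin{lem}\label{l:cusp}
Let $N=\bN(k)$ be the unipotent radical of a proper parabolic subgroup of $G$ containing $T$. For every $x\in X$,
\[
\sum_{y\in xN}\chi_y(\gamma)=0,
\]
and the sum has finitely many nonzero terms.
\end{lem}

\begin{proof}
The function $n\mapsto\chi_x(\gamma n)$ has compact support, since $N$ embeds as a closed subgroup of $G/Z$. Its integral over $N$ is zero: the Jacquet module of $\pi$ vanishes, so every vector is killed by averaging over any sufficiently large compact open subgroup of $N$. By Lemma \ref{l:unip}(ii), the function $n\mapsto\chi_x(n\gamma n^{-1})=\chi_{xn}(\gamma)$ also has compact support and integral zero. This integral is the stated sum multiplied by $\vol(N\cap x^{-1}Jx)$.
\end{proof}

\subsection{The contribution of one fixed point}
For $x\in X$ put $T_x:=T\cap x^{-1}Jx$. The restriction of $\chi_x$ to this abelian group is a sum of $\dim\rho$ unitary characters, all of which agree on $Z$. By Schur orthogonality and the Weyl integration formula, in which we keep only the term of $T$,
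\[
\vol(J/Z)=\int_{G/Z}|\chi_x(g)|^2dg\ge\frac1{|W|}\int_{T/Z}D(t)\int_{G/T}|\chi_x(gtg^{-1})|^2\,dg\,dt.
\]
Restrict the inner integral to the image of $x^{-1}Jx$. This set has volume $\vol(J/Z)/\vol(T_x/Z)$, and on it the integrand equals $|\chi_x(t)|^2$. We obtain
\begin{equation}\label{e:L2}
\avg_{t\in T_x/Z}D(t)\,|\chi_x(t)|^2\le|W|.
\end{equation}

\begin{lem}\label{l:one}
For $x\in X^\gamma$ we have $|\chi_x(\gamma)|\lesssim(\dim\rho)^{1/2}$.
\end{lem}

\begin{proof}
Let $I$ be the ideal of $\mathcal O_E$ defined by $|z|<D(\gamma)$. Let $S\supset Z$ be the kernel of the homomorphism $T_x\to\prod_{\alpha\in\Phi}(\mathcal O_E/I)^\times$ given by the roots. Since $\#(\mathcal O_E/I)\ll D(\gamma)^{-[E:k]}$, we have $[T_x:S]\lesssim1$. By \eqref{e:units}, $D$ is constant on the coset $\gamma S\subset T_x$.

For $s\in S$ we have $\chi_x(\gamma s)=\sum_\varphi a_\varphi\varphi(s)$, where $\varphi$ runs over at most $\dim\rho$ distinct unitary characters of $S$ that agree on $Z$. Cauchy--Schwarz, orthogonality of characters and \eqref{e:L2} give
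\[
\frac{|\chi_x(\gamma)|^2}{\dim\rho}\le\sum_\varphi|a_\varphi|^2=\avg_{s\in S/Z}|\chi_x(\gamma s)|^2\le\frac{[T_x:S]\,|W|}{D(\gamma)}\lesssim1.\qedhere
\]
\end{proof}

\section{A uniform bound for supercuspidal characters}

\subsection{Main theorem}

\begin{thm}\label{t:main}
There are constants $A,C>0$, depending only on $G$ and the Haar measure, with the following property. If $\pi\in\Irr^{\cind}(G)$ has unitary central character and $\gamma\in G_\reg$, then
\[
D(\gamma)^A\,|\Theta_\pi(\gamma)|\le C\deg(\pi)^{1/2}.
\]
In particular $\Theta_\pi(\gamma)/\deg(\pi)\to0$ as $\deg(\pi)\to\infty$ with $\gamma$ fixed. If $\gamma$ lies in a compact subgroup, the condition on the central character may be dropped.
\end{thm}

\subsection{Reductions}\label{sub:red}
Any $\pi$ acquires a unitary central character after twisting by a positive unramified character. The twist preserves $\Irr^{\cind}(G)$, the formal degree, and the values of $\Theta_\pi$ on compact subgroups. So the last assertion follows from the others.

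We take $J$ from the finite list of \S\ref{sub:J}. Since $G$ has finitely many conjugacy classes of maximal tori, we may also assume that $\gamma$ lies in a torus $T$ from a finite list. We now fix one pair $(J,T)$ and use the notation of \S\ref{s:prelim}.

\subsection{Main estimate}
We have $B(Y_\alpha,Y_{\alpha'})\ne0$ exactly when $\alpha'=-\alpha$. So there is $c>0$ such that $\max_\alpha|B(Y,Y_\alpha)|\ge c\|Y\|$ for all $Y$ in the span of the root vectors. Fix a compact open subgroup $K\subset J$ so small that
\begin{equation}\label{e:K}
|B(hY-Y,Y_\alpha)|<c\|Y\|,\qquad h\in K,\quad0\ne Y\in\fg_E,\quad\alpha\in\Phi.
\end{equation}
It is independent of $\rho$ and $\gamma$. Its orbits on $X$ are finite, and $\|\cdot\|$ is constant on each of them.

\begin{prop}\label{p:vanish}
There are constants $A_1,C_1\ge1$, independent of $\rho$, such that for all $\gamma\in T\cap G_\reg$ and $x\in X$,
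\[
\sum_{y\in xK}\chi_y(\gamma)=0\qquad\text{if}\quad\|x\|>R(\gamma):=C_1D(\gamma)^{-A_1}.
\]
\end{prop}

\begin{proof}
Suppose that the sum is nonzero. Moving $x$ within its $K$-orbit, we may assume that $x\in X^\gamma$. We prove that $\|x\|\lesssim1$ in three steps.

\smallskip
(1) \emph{Comparison with an element of the torus.} Fix a Borel subgroup $\bU\bT$ over $E$ and a compact set $\Omega$ with $\bG(E)=\Omega\,\bU(E)\bT(E)$, as in the Iwasawa decomposition. Write $x=\omega ut$ accordingly. Since $uH=\omega^{-1}xH$, Lemmas \ref{l:killing} and \ref{l:unip}(i) give $\|u\|\lesssim1$. Therefore
\begin{equation}\label{e:torus}
\|x\|\lesssim\|t\|\ll\max_{\alpha\in\Phi}|\alpha(t)|,\qquad\|xY_\alpha\|\lesssim|\alpha(t)|.
\end{equation}
Choose a positive system in $\Phi$, unrelated to $\bU$, such that $|\alpha(t)|\le1$ for all positive $\alpha$. Let $\beta$ be a simple root for which $\eps:=|\beta(t)|$ is smallest. Positive roots have height at most $d$, so $\|x\|\lesssim\eps^{-d}$. It is thus enough to prove that $1\lesssim\eps$.

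\smallskip
(2) \emph{A rational parabolic subgroup.} Let $\mu$ be a cocharacter of $\bT_E$ that pairs positively with $\beta$ and trivially with the other simple roots. If $\langle\alpha,\mu\rangle>0$, then $\alpha$ is a positive root involving $\beta$, so $|\alpha(t)|\le\eps$. By \eqref{e:torus} and \eqref{e:galois},
\begin{equation}\label{e:small}
\|xY_\alpha\|\lesssim\eps\qquad\text{if }\langle\alpha,\sigma\mu\rangle>0\text{ for some }\sigma\in\Gal(E/k).
\end{equation}
Put $\lambda:=\sum_\sigma\sigma\mu$. If $\langle\beta,\lambda\rangle=0$, then \eqref{e:small} applies to both $\beta$ and $-\beta$. In that case we are done, because
\[
1\ll|B(Y_\beta,Y_{-\beta})|=|B(xY_\beta,xY_{-\beta})|\lesssim\eps^2\le\eps.
\]
Otherwise $\lambda$ is a noncentral cocharacter defined over $k$. The roots $\alpha$ with $\langle\alpha,\lambda\rangle<0$ are then the roots of the unipotent radical $N$ of a proper parabolic subgroup of $G$ containing $T$.

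\smallskip
(3) \emph{Use of cuspidality.} The sum of $\chi_y(\gamma)$ over the finite set $xK\cap X^\gamma$ is nonzero. By Lemma \ref{l:cusp}, this set is not a union of sets of the form $yN\cap X^\gamma$. Hence there are $h\in K$ and $n\in N$ such that $xh$ and $xhn$ both lie in $X^\gamma$, while $xhn\notin xK$. In particular $n\notin K$.

Put $Y:=nH-H\in\Lie N$. By Lemmas \ref{l:unip}(i) and \ref{l:killing} respectively,
\[
1\ll\|Y\|,\qquad\|xhY\|=\|xhnH-xhH\|\lesssim1.
\]
Choose $\alpha$ with $|B(Y,Y_\alpha)|\ge c\|Y\|$. Then $-\alpha$ is a root of $N$, so $\langle\alpha,\lambda\rangle>0$ and \eqref{e:small} applies to $\alpha$. Using \eqref{e:K} and the ultrametric inequality for the first equality, we conclude that
\[
1\ll|B(Y,Y_\alpha)|=|B(hY,Y_\alpha)|=|B(xhY,xY_\alpha)|\lesssim\eps.\qedhere
\]
\end{proof}

\begin{cor}\label{c:formula}
For $\gamma\in T\cap G_\reg$ we have
\[
\Theta_\pi(\gamma)=\sum_{x\in X^\gamma,\ \|x\|\le R(\gamma)}\chi_x(\gamma).
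\]
\end{cor}

\begin{proof}
Let $F$ be the finite sum of the functions $\chi_x$ over all $x\in X$ with $\|x\|\le R(\gamma)$. It is locally constant and invariant under conjugation by $K$. Choose a compact open neighborhood of $\gamma$ in $T\cap G_\reg$ on which $D$, $\Theta_\pi$ and $F$ are constant, and let $\mathcal U$ be the union of its $K$-conjugates. This set is compact. It is open because the conjugation map $K\times(T\cap G_\reg)\to G$ is a submersion.

If $\|x\|>R(\gamma)$, then $\sum_{y\in xK}\chi_y$ vanishes on $\mathcal U$, by Proposition \ref{p:vanish} and invariance under conjugation by $K$. So \eqref{e:trace}, applied to the characteristic function of $\mathcal U$, reads $\vol(\mathcal U)\Theta_\pi(\gamma)=\vol(\mathcal U)F(\gamma)$.
\end{proof}

\subsection{Proof of the main theorem}
If $X^\gamma$ is empty, then $\Theta_\pi(\gamma)=0$ by Corollary \ref{c:formula}. Otherwise $D(\gamma)\le1$. By Lemma \ref{l:count}, the number of terms in Corollary \ref{c:formula} is $\ll R(\gamma)^{d^3}\lesssim1$. By Lemma \ref{l:one} and \eqref{e:deg}, each term has absolute value $\lesssim\deg(\pi)^{1/2}$. Therefore
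\[
|\Theta_\pi(\gamma)|\lesssim\deg(\pi)^{1/2}.
\]
Taking the largest $A$ and $C$ over the finitely many pairs $(J,T)$ proves Theorem~\ref{t:main}.\qed

\section{Miscellanies}

\subsection{Sharper exponents}
Lemmas \ref{l:count} and \ref{l:one} were chosen for their simplicity. Corollary \ref{c:formula} gives explicit exponents if they are replaced by finer estimates. The first is due to Fr\k{a}czyk \cite{Fra}. We include a proof, following the version of his argument in \cite[\S4]{Szu}.

\begin{lem}\label{l:fraczyk}
In the setting of \S\ref{s:prelim}, $|\chi_x(\gamma)|\le2^{|\Phi|}|W|\,D(\gamma)^{-1}$ for $x\in X^\gamma$.
\end{lem}

\begin{proof}
Fix a positive system. For $\alpha>0$, the elements $t\in T_x$ with $|1-\alpha(t)|<|1-\alpha(\gamma)|$ form an open subgroup of finite index that contains $Z$ but not $\gamma$. Choose a character $\eta_\alpha$ of the quotient with $\eta_\alpha(\gamma)\ne1$. After replacing it by a power, we have $|1-\eta_\alpha(\gamma)|\ge1$.

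The function $b:=\prod_{\alpha>0}(1-\eta_\alpha)$ satisfies $|b(\gamma)|\ge1$ and $|b|^2\le2^{|\Phi|}$, and it vanishes wherever $D(t)<D(\gamma)$. Expand $b\chi_x=\sum n_\varphi\varphi$ in characters of $T_x$. The $n_\varphi$ are integers, so by \eqref{e:L2},
\[
|\chi_x(\gamma)|\le\sum|n_\varphi|\le\sum n_\varphi^2=\avg_{T_x/Z}|b\chi_x|^2\le2^{|\Phi|}|W|\,D(\gamma)^{-1}.\qedhere
\]
\end{proof}

The second is Harish-Chandra's bound for orbital integrals \cite[Theorem 14]{HC70}. It says that for $f\in C_c^\infty(G)$, the function $D(\gamma)^{1/2}\int_{G/T}f(g\gamma g^{-1})\,dg$ is bounded on the regular elements of any compact subset of $T$.

\begin{thm}\label{t:sharp}
Let $\ell$ be the semisimple $k$-rank of $\bG$. There is $C>0$ such that, for all $\pi\in\Irr^{\cind}(G)$ with unitary central character and all $\gamma\in G_\reg$,
\[
D(\gamma)^{1/2}|\Theta_\pi(\gamma)|\le C\,(1+|\log D(\gamma)|)^\ell\min\{\deg(\pi),D(\gamma)^{-1}\}.
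\]
Consequently \eqref{e:KST} holds for these $\pi$ and $\gamma$, with a suitable constant, whenever $0<\kappa\le1$ and $A>\frac12+\kappa$.
\end{thm}

\begin{proof}
Fix $(J,T)$ as in \S\ref{sub:red}. We may assume that $X^\gamma\ne\emptyset$, so that $D(\gamma)\le1$. By \eqref{e:deg} and Lemma \ref{l:fraczyk}, each term in Corollary \ref{c:formula} has absolute value $\ll\min\{\deg(\pi),D(\gamma)^{-1}\}$. It remains to count the terms.

Put $R:=R(\gamma)$. If $t\in T$ and both $x$ and $xt$ have norm at most $R$, then $|\alpha(t)|\le\|x^{-1}\|\,\|xt\|\le R^d$ for all $\alpha$. The map $t\mapsto(\log|\alpha(t)|)_\alpha$ sends $T/Z$ onto a lattice of rank at most $\ell$, with compact kernel. So the orbit $xT$ contains $\ll(1+\log R)^\ell/\vol(T_x/Z)$ points of norm at most $R$. To sum over the orbits, we use
\[
\sum_{x\in X^\gamma/T}\frac{\vol(J/Z)}{\vol(T_x/Z)}=\int_{G/T}1_J(g\gamma g^{-1})\,dg\ll D(\gamma)^{-1/2}.
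\]
Harish-Chandra's bound applies here even if $Z$ is not compact. Indeed, by \eqref{e:units} a central translation moves $\gamma$ into a fixed compact subset of $T$. The conjugates of this subset have bounded image in $(\bG/\bG_{\mathrm{der}})(k)$, so they meet $J$ in a relatively compact set.

Hence there are $\ll D(\gamma)^{-1/2}(1+|\log D(\gamma)|)^\ell$ terms, which proves the inequality. The last assertion follows because the minimum is at most $\deg(\pi)^{1-\kappa}D(\gamma)^{-\kappa}$.
\end{proof}

\subsection{Open questions}
It is suggested in \cite[\S5.4]{KST} that \eqref{e:KST} should hold with $A=\frac12$ and some $\kappa>0$. Theorem \ref{t:sharp} allows every $A>\frac12$, but it does not reach the endpoint.

Theorem \ref{t:main} gives the full conjecture \cite[Conjecture 4.1]{KST} for any group whose supercuspidal representations are all compactly induced. This is the case if $\bG$ splits over a tame extension and $p\nmid|W|$ \cite{Fin2}. The recent preprints \cite{P1,P2} address compact induction for general groups; nothing above depends on them. Our argument does not cover the non-supercuspidal discrete series, since it needs a matrix coefficient supported in a fixed set that is compact modulo $Z$.

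\end{document}
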